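\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}
\def\extD{\operatorname{ext}_D}
\def\Aff{\operatorname{Aff}}
\def\Isom{\operatorname{Isom}}
\def\Sym{\operatorname{Sym}}
\def\per{\operatorname{per}}

\title{The Minimum Number of Distinguishing Extensions\\ of a Precoloring of the Line or the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a group $\Gamma$ act on a set $X$. A coloring of $X$ is \emph{distinguishing} if no nonidentity element of $\Gamma$ preserves it. Ferrara, Gethner, Hartke, Stolee and Wenger proved that a $2$-coloring of all but four points of the real line always has an extension that distinguishes the isometry group. Lombardi proved their conjecture that six uncolored points suffice on the circle.

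We determine the exact minimum number of distinguishing extensions for every number $n$ of uncolored points and every number $k$ of colors. On the line, the minimum occurs when the uncolored points form an arithmetic progression and all other points have one color. The same bound holds for the full affine group, and when each uncolored point has its own list of $k$ colors. On the circle, for $n\ge3$, the minimum is the number of distinguishing $k$-colorings of the cycle $C_n$. We also find the minimum for the cycle $C_N$ when $n$ divides $N$, and when $n\ge4$ and every prime divisor of $N$ is at least $2n-1$.

\medskip
\noindent{\bf Keywords:} Distinguishing Coloring, Precoloring Extension, Group Action, Sumset.
\end{abstract}

\section{Introduction}

Let a group $\Gamma$ act faithfully on a set $X$. A coloring of $X$ is \emph{distinguishing} if it is preserved by no nonidentity element of $\Gamma$, and the least number of colors in such a coloring is the \emph{distinguishing number} of the action. Albertson and Collins~\cite{AC} defined this parameter for automorphism groups of graphs, and Tymoczko~\cite{T} extended it to arbitrary actions. The enumeration of distinguishing colorings of graphs is studied in~\cite{AAS}. A list version was introduced in~\cite{FFG}, and Lei, Wang and Zhao~\cite{LWZ} recently showed that it agrees with the ordinary parameter when $X$ is finite.

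Ferrara, Gethner, Hartke, Stolee and Wenger~\cite{FGHSW} considered the situation in which most of the coloring is prescribed. A \emph{$k$-precoloring} assigns one of $k$ fixed colors to each point outside a set $W\subseteq X$, whose elements are called \emph{blanks}. The \emph{distinguishing extension number} $\extD(X,\Gamma;k)$ is the least $n$ such that every $k$-precoloring has a distinguishing extension, provided that $|W|\ge n$ and only the identity fixes $W$ pointwise. The main theorem of~\cite{FGHSW} is
\[
\extD(\R,\Isom(\R);2)=4.
\]
The same paper obtains the value $4$ for cycles whose length has no prime divisor below $7$, and the upper bound $16$ for the circle. Lombardi~\cite{L} then showed that the value for the circle is $6$ and determined it for all cycles of length at least $6$, as conjectured in~\cite{FGHSW}. Lombardi also showed that it is infinite for the isometry groups of $\R^d$ and $\S^{d-1}$ when $d\ge3$.

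\subsection{Counting Distinguishing Extensions}

These theorems assert that one distinguishing extension exists. With $n\ge 4$ blanks on the line, for instance, the theorem of~\cite{FGHSW} guarantees only $2^{n-4}$ of them, one for each coloring of the surplus blanks. We consider the full extremal question.

\begin{center}
How many of the $k^n$ extensions of a precoloring with $n$ blanks must be distinguishing?
\end{center}

We answer it exactly for the line and the circle, for all $n$ and $k$. The extension numbers $4$ and $6$ are the first values of $n$ at which the answers for $k=2$ become positive. Our proofs do not use the results of~\cite{FGHSW} or~\cite{L}. On the line they also allow lists of colors, and they break all affine maps. The extremal sets of blanks are arithmetic progressions and regular polygons. A related extremal problem, on the number of three-term progressions in a finite subset of the circle, was studied by Benjamini and Gilboa~\cite{BG}.

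Section~\ref{sec:prelim} states the results. Section~\ref{sec:overview} explains the method and describes the symmetries that a precoloring can permit. Section~\ref{sec:blanks} estimates the contribution of the blanks, Section~\ref{sec:proofs} completes the proofs, and Section~\ref{sec:future} lists two open problems.

\section{Preliminaries and Statement of Main Results}\label{sec:prelim}

Throughout, $k\ge2$ and $W$ is a set of $n\ge 1$ blanks in $X$, where $X$ is the line $\R$, the circle $\S^1=\R/\Z$, or the vertex set $\Z_N$ of $C_N$. The letters $p$ and $q$ denote primes. On $\S^1$ and $\Z_N$, the group $\Gamma$ consists of the translations $x\mapsto x+t$ and the reflections $\tau_s:x\mapsto s-x$. On $\R$ we take $\Gamma=\Aff(\R)$, the group of all maps $x\mapsto\lambda x+t$ with $\lambda\ne0$.

A \emph{list precoloring} assigns arbitrary colors to $X\setminus W$ and a list of $k$ colors to each blank. Its extensions choose a color from each list. Every $k$-precoloring is a list precoloring. An extension is \emph{symmetric} if it is not distinguishing, and $b(c)$ denotes the number of symmetric extensions of $c$. As in~\cite{FGHSW}, we say that $c$ \emph{permits} $\gamma\in\Gamma$ if $\gamma$ preserves some extension of $c$.

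For $s\in X$, let $r(s)$ be the number of unordered pairs $\{u,v\}$ of blanks with $u+v=s$, where $u=v$ is allowed. This is the number of $\tau_s$-orbits contained in $W$, so $\tau_s$ preserves at most $k^{r(s)}$ extensions. Note that $\sum_s r(s)=\binom{n+1}{2}$. Define
\[
S(W)=\sum_{s\in X}\bigl(k^{r(s)}-1\bigr),
\qquad
A(n,k)=1+(k-1)\sum_{d=0}^{n-1}(n-d)\,k^{\lfloor d/2\rfloor}.
\]
Thus $A(n,2)$ is $7\cdot2^{n/2}-2n-6$ for even $n$ and $5\cdot2^{(n+1)/2}-2n-6$ for odd $n$. We start with the examples.

\begin{proposition}\label{prop:constant}
Let $c$ be a constant $k$-precoloring of $\R\setminus W$. Then $b(c)=1+S(W)$, and every symmetric extension is preserved by a reflection. Moreover $1+S(W)\le A(n,k)$, with equality if and only if $W$ is an arithmetic progression.
\end{proposition}

\begin{proof}
Call the constant color $0$, and let the \emph{support} of a coloring be the set of points of nonzero color. A nonidentity affine map that preserves a finite set with at least two points must exchange its extreme points, so it is the reflection about their midpoint. It follows that a coloring of finite support is symmetric if and only if a reflection preserves it, and this reflection is unique unless the support is empty. Each $\tau_s$ preserves exactly $k^{r(s)}-1$ nonzero extensions, so $b(c)=1+S(W)$.

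Write $W=\{w_1<\dots<w_n\}$. A symmetric extension whose support has extreme points $w_i$ and $w_{i+d}$ is preserved by $\tau_{w_i+w_{i+d}}$. This reflection has at most $\lfloor d/2\rfloor+1$ orbits inside $\{w_i,\dots,w_{i+d}\}$, so there are at most $(k-1)k^{\lfloor d/2\rfloor}$ such extensions. Equality holds throughout for a progression, and equality for $d=2$ and all $i$ forces $W$ to be one.
\end{proof}

Our first theorem says that, for each set of blanks, no precoloring is worse than a constant one.

\begin{theorem}\label{thm:line}
For the action of $\Aff(\R)$, every list precoloring $c$ of $\R\setminus W$ satisfies
\[
b(c)\le1+S(W)\le A(n,k).
\]
\end{theorem}

\begin{corollary}
For every group $G$ with $\Isom(\R)\le G\le\Aff(\R)$, the minimum number of distinguishing extensions of a precoloring with $n$ blanks is $k^n-A(n,k)$, with or without lists. In particular $\extD(\R,G;2)=4$. For $k=2$, four blanks always give at least two distinguishing extensions, and three blanks that do not form a progression always give at least one.
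\end{corollary}

Cycles without short subcycles of equally spaced vertices behave like the line. For $n=4$, the hypothesis below is the one used in~\cite{FGHSW}.

\begin{theorem}\label{thm:cycle}
Suppose that $n\ge4$ and every prime divisor of $N$ is at least $2n-1$. Then every $k$-precoloring $c$ of $C_N$ with $n$ blanks satisfies $b(c)\le A(n,k)$. Equality holds when $c$ is constant and the blanks are consecutive.
\end{theorem}

For $n\ge3$, let $B(n,k)$ be the number of $k$-colorings of $C_n$ that are not distinguishing. Put $\rho(d)=k^{(d+1)/2}$ for odd $d$ and $\rho(d)=\frac12(k+1)k^{d/2}$ for even $d$. This is the average over $s\in\Z_d$ of the number of colorings of $\Z_d$ preserved by $\tau_s$. A coloring is \emph{periodic} if a nonzero translation preserves it. An aperiodic coloring is preserved by at most one reflection, so M\"obius inversion gives the standard formula
\begin{equation}\label{eq:B}
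k^n-B(n,k)=\sum_{d\mid n}\mu(n/d)\bigl(k^d-n\rho(d)\bigr).
\end{equation}
By an \emph{$h$-gon} in $\S^1$ or $\Z_N$ we mean a coset of the subgroup of order $h$.

\begin{theorem}\label{thm:circle}
Let $n\ge3$. Every $k$-precoloring $c$ of $\S^1$, or of any cycle, with $n$ blanks has at least as many distinguishing extensions as $C_n$ has distinguishing $k$-colorings. That is, $b(c)\le B(n,k)$. Equality holds when $c$ is constant and $W$ is an $n$-gon.
\end{theorem}

For $n\le2$, a constant precoloring outside an $n$-gon has no distinguishing extension. So the minimum for the circle is now known for every $n$. For two colors the first nontrivial values are as follows.
\[
\begin{array}{c|rrrrrrr}
n&4&5&6&7&8&9&10\\\hline
\text{line: }2^n-A(n,2)&2&8&26&68&166&376&826\\
\text{circle: }2^n-B(n,2)&0&0&12&28&96&252&600
\end{array}
\]

\section{Overview of the Proof Technique}\label{sec:overview}

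The arguments in~\cite{FGHSW,L} select a few extensions and compare their symmetries. In order to count, we treat all permitted symmetries together. We first reduce to precolorings of finite support. On the line, the order of the points then finishes the proof. On the circle we pass to a finite cycle, where the reflections that are not permitted form a union of sumsets. An addition theorem shows that either few reflections are permitted, or each of them preserves a periodic extension. In both cases $b(c)$ is at most $S(W)$ plus a controlled error.

\subsection{Reduction to Finite Support}

We regard colors as elements of an abelian group. For $k$-precolorings this is $\Z_k$, and for general lists it is the free abelian group on the set of colors.

\begin{lemma}\label{lem:support}
Let $c$ be a list precoloring of $X\setminus W$, where $X$ is $\R$ or $\S^1$. There is a list precoloring $c'$ of finite support, with a set $W'\subset X$ of $n$ blanks, such that $b(c')\ge b(c)$ and $S(W')\le S(W)$. If $c$ is a $k$-precoloring, then so is $c'$.
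\end{lemma}

\begin{proof}
For each symmetric extension, choose a nonidentity element of $\Gamma$ that preserves it. Let $\Lambda$ be the group generated by these finitely many elements, and let $T\le X$ be its group of translations. Write $f\approx g$ if $f$ and $g$ differ at finitely many points. Any two extensions are related in this way, so
\begin{equation}\label{eq:almost}
f\circ\gamma\approx f\qquad\text{for every extension $f$ and every $\gamma\in\Lambda$.}
\end{equation}
If some $\Lambda$-invariant coloring $f_*$ satisfies $f_*\approx f$, then we obtain $c'$ by subtracting $f_*$ from $c$ and from the lists.

\smallskip\noindent\emph{Case 1: $\Lambda$ is finite.} Let $f_*$ be $0$ on the finite set $\Lambda W$ and equal to $c$ elsewhere. Every generator of $\Lambda$ preserves $f_*$.

\smallskip\noindent\emph{Case 2: $\Lambda$ is infinite and $T$ has no element of infinite order.} This cannot happen on the circle, where $T$ has index at most $2$ in $\Lambda$ and so is finitely generated. Thus $X=\R$ and $T$ is trivial. The slope embeds $\Lambda$ in $\R^\times$, so $\Lambda$ is abelian and some generator $\delta$ has slope other than $\pm1$. All of $\Lambda$ fixes the fixed point $o$ of $\delta$. Let $f_*$ be an extension preserved by $\delta$. For $\gamma\in\Lambda$, the set where $f_*\circ\gamma$ differs from $f_*$ is finite and $\delta$-invariant, and it omits $o$. Hence it is empty.

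\smallskip\noindent\emph{Case 3: some $t\in T$ has infinite order.} If $\Lambda=T$, take $t$ to be one of the chosen generators. By~\eqref{eq:almost}, the sequences $f(x+it)$ and $f(x-it)$ are eventually constant as $i\to\infty$. Call their final values $f^+(x)$ and $f^-(x)$. The functions $f^\pm$ do not depend on the extension $f$, and they agree with $f$ outside finitely many cosets of $\langle t\rangle$. By~\eqref{eq:almost} they are $T$-invariant, and $f^+\circ\tau=f^-$ for every reflection $\tau\in\Lambda$. Let $Z=\{x:f^+(x)\ne f^-(x)\}$.

If $Z$ is empty, then $f^+\approx f$. Since $T$ is normal in $\Lambda$, for each $\gamma\in\Lambda$ the functions $f^+\circ\gamma$ and $f^+$ differ on a finite $T$-invariant set, which must be empty. So we may take $f_*=f^+$.

Suppose that $Z$ is nonempty. It is $T$-invariant and is a finite union of cosets of $\langle t\rangle$, so $T/\langle t\rangle$ is finite. If $X=\R$, then $T$ is cyclic, and its normality forces every slope in $\Lambda$ to be $\pm1$. Also $\Lambda\ne T$, since otherwise $t$ preserves an extension and $f^+=f^-$. Therefore $\Lambda$ consists of $T$ and the reflections $\tau_s$ with $s$ in some coset $s_0+T$. The reflection $\tau_{s_0}$ preserves $Z$, and any $T$-coset that it preserves is disjoint from $Z$.

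Choose a $T$-coset $O\subseteq Z$, and put $O'=s_0-O$ and $O_0=x_0+T$, where $2x_0=s_0$. These three cosets are distinct. Take $u$ with $O+u=O_0$, so that also $O'-u=O_0$. For any coloring $f$, define
\[
\tilde f(x)=\begin{cases}
f(x)+f(x-u)+f(x+u)&\text{if }x\in O_0,\\
0&\text{if }x\in O\cup O',\\
f(x)&\text{otherwise.}
\end{cases}
\]
The map $f\mapsto\tilde f$ respects $\approx$ and commutes with composition by elements of $\Lambda$. It moves the blanks in $O$ by $u$ and those in $O'$ by $-u$. There are infinitely many choices of $u$, so we may assume that none of $u,2u,3u,4u$ lies in $W+W-W-W$.

The new positions of the blanks are then distinct. Hence $f\mapsto\tilde f$ is a bijection from the extensions of $c$ to those of a new list precoloring, whose lists are translates of the old ones, and it retains each chosen symmetry. Two pairs of new blanks can have the same sum only if the corresponding old pairs did. Since $k^{i+j}-1\ge(k^i-1)+(k^j-1)$, the value of $S$ does not increase. Finally, \eqref{eq:almost} still holds and $\tau_{s_0}O_0=O_0$, so the new set $Z$ is $Z\setminus(O\cup O')$. After finitely many such steps $Z$ is empty.
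\end{proof}

\begin{lemma}\label{lem:finite}
For every $k$-precoloring $c$ of $\S^1$ with $n\ge3$ blanks, there is a $k$-precoloring $c'$ of some cycle with $n$ blanks and $b(c')\ge b(c)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:support} we may assume that $c$ has finite support. For each symmetric extension choose a symmetry $\tau_s$ or $x\mapsto x+t$ with $t\neq0$. Let $F$ be the finite set consisting of $0$, the blanks, the support of $c$, and the chosen $s$ and $t$. It generates a group isomorphic to $\Z^d\times\Z_h$. For a large prime $q$, this group has a homomorphism to $\Z_q\times\Z_h\cong\Z_{qh}$ that is injective on $F$. Transfer the blanks and the colors on $F$ along this map, and give all other points color $0$. Each chosen symmetry induces a nonidentity symmetry of the corresponding extension.
\end{proof}

\subsection{Permitted Symmetries of a Cycle}

From here until the end of Section~\ref{sec:blanks}, we take $X=\Z_N$, $n\ge3$ and $m=\lfloor n/2\rfloor$, and $c$ is a $k$-precoloring. When convenient we view $\Z_N$ as a subgroup of $\S^1$. Let $g_p$ be the number of $p$-gons contained in $W$, and put
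\[
\nu(s)=|W\cap(s-W)|,\qquad\varphi(s)=|\{w\in W:2w=s\}|.
\]
Then $2r(s)=\nu(s)+\varphi(s)$ and $\sum_s\varphi(s)=n$. Also $\varphi(s)\le2$, with equality for exactly $g_2$ values of $s$.

We call $p$ \emph{permitted} if $c$ permits a translation of order $p$. Such a translation preserves at most $k^{g_p}$ extensions. Let $\per(c)$ be the number of periodic extensions.

\begin{lemma}\label{lem:periodic}
At most one extension is preserved by a translation of prime order greater than $n$. Moreover
$\per(c)\le\max\{1,\sum k^{g_p}\}$, where the sum is over the permitted primes $p\le n$.
\end{lemma}

\begin{proof}
Let an extension $f$ be invariant under the subgroup $H$ of order $q>n$, and let an extension $g$ be invariant under a translation $t$ of order $p\ne q$. Suppose that $f(x+t)\ne f(x)$ for some $x$. For $y\in x+H$, the $q$ pairs $\{y,y+t\}$ are disjoint. On each of them $g$ is constant and $f$ is not, so each contains a blank. This contradicts $q>n$.

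Hence $f$ is invariant under every permitted translation of prime order. Since $g_q=0$, only one extension is $H$-invariant. This proves the first claim. It also shows that $f$ is already counted in the sum whenever some $p\le n$ is permitted.
\end{proof}

Let $X_i=c^{-1}(i)$, and let $P$ be the set of $s$ for which $\tau_s$ is permitted. Then
\[
P=X\setminus\Sigma,\qquad\text{where }\Sigma=\bigcup_{i\ne j}(X_i+X_j).
\]
We use the two-summand case of the following generalization of Kneser's theorem.

\begin{theorem}[DeVos, Goddyn and Mohar~\cite{DGM}]\label{thm:DGM}
Let $X_1,\dots,X_k$ be subsets of a finite abelian group $X$, at least two of them nonempty. Let $\Sigma=\bigcup_{i\ne j}(X_i+X_j)$ and $H=\{t:\Sigma+t=\Sigma\}$. Then
\[
|\Sigma|\ge|H|\Bigl(-1+\sum_{Q\in X/H}\min\bigl\{2,\,|\{i:X_i\cap Q\ne\varnothing\}|\bigr\}\Bigr).
\]
\end{theorem}

We say that $c$ has \emph{Type I} if every permitted reflection preserves some periodic extension, and \emph{Type II} otherwise. Counting the periodic extensions separately gives
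\begin{equation}\label{eq:types}
b(c)\le\per(c)+S(W)\quad\text{in Type I},\qquad
b(c)\le\per(c)+\sum_{s\in P}k^{r(s)}\quad\text{in Type II}.
\end{equation}
Let $f_i$ be the extension that gives every blank the color $i$.

\begin{lemma}\label{lem:II}
If $c$ has Type II, then the following hold.
\begin{enumerate}
\item[(a)] No $f_i$ is periodic, so each $f_i$ is preserved by at most one reflection.
\item[(b)] $|P|\le n+1$.
\item[(c)] Every permitted prime $p$ satisfies $pg_p\le n-2$.
\item[(d)] Let $k=2$. Then $\nu(s)\le n-2$ for all $s\in P$, except for either one value with $\nu(s)=n$ or at most two values with $\nu(s)=n-1$. Consequently
\[
\sum_{s\in P}2^{r(s)}\le\begin{cases}(n+3)\,2^m&\text{if $n$ is odd,}\\(n+3+g_2)\,2^{m-1}&\text{if $n$ is even.}\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $f_i$ is invariant under a nontrivial subgroup $H$. Then so is every $X_j$ with $j\ne i$. Given $s\in P$, assign color $j$ to $X_j\cup(s-X_j)$ for each $j\ne i$, and color $i$ to all other points. As $s\notin\Sigma$, this is a well-defined extension. It is invariant under $H$ and $\tau_s$, so $c$ has Type I, a contradiction.

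(b) By (a), at least two of the sets $X_i$ are nonempty. Let $H$ be as in Theorem~\ref{thm:DGM}. Let $y$ be the number of $H$-cosets contained in $W$, and let $z$ be the number that meet at least two of the sets $X_i$. The theorem gives $|P|\le|H|(1+y-z)$. This is at most $n+1$ if $H$ is trivial or $z\ge1$. In the remaining case the sets $X_i+H$ are pairwise disjoint. For $s\in P$ we have $s\notin\Sigma+H$, so the sets $(X_i\cup(s-X_i))+H$ are also pairwise disjoint. Give each its own color $i$, and give all other points color $0$. This extension is invariant under $H$ and $\tau_s$, so again $c$ would have Type I.

(c) Suppose that at most one blank lies outside the $p$-gons contained in $W$. Take an extension invariant under a translation of order $p$. Recoloring these $p$-gons turns it into some $f_i$ and keeps it periodic, contrary to (a).

(d) Let $s\in P$. If $\nu(s)=n$, then $\tau_s$ preserves both $f_0$ and $f_1$. If $\nu(s)=n-1$, then exactly one blank $w$ has $s-w\notin W$, and $\tau_s$ preserves $f_{c(s-w)}$. The first assertion now follows from (a).

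For odd $n$, we have $r(s)\le m$ for nonexceptional $s\in P$ and $r(s)\le m+1$ for the exceptions, so (b) gives the bound. For even $n$, allot $2^{m-1}$ to every $s\in P$, and another $2^{m-1}$ when $\varphi(s)=2$. This covers $2^{r(s)}$ for nonexceptional $s$. An exception with $\nu(s)=n-1$ needs a further $2^{m-1}$, and one with $\nu(s)=n$ needs at most a further $2^m$.
\end{proof}

In Type I, the extensions preserved by the translation of order $2$ are largely paid for by overcounting in $S(W)$.

\begin{lemma}\label{lem:I}
If $c$ has Type I, then
\[
b(c)\le S(W)+\max\bigl\{0,\;k^{g_2}-(k-1)g_2^2\bigr\}+\sum_{3\le p\le n}k^{g_p}.
\]
\end{lemma}

\begin{proof}
If $2$ is not permitted, apply~\eqref{eq:types} and Lemma~\ref{lem:periodic}. Otherwise let $t=N/2$. Write the number of aperiodic extensions preserved by $\tau_s$ as $k^{r(s)}-1-\delta(s)$. Then $\delta(s)\ge0$ for all $s$, and $b(c)=\per(c)+S(W)-\sum_s\delta(s)$.

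Fix a coset $\{s,s+t\}$. Consider the pairs of $2$-gons $Q,Q'\subseteq W$, possibly equal, with $Q+Q'=\{s,s+t\}$. Let $e$ count them as unordered pairs and $e^*$ as ordered pairs. If $\tau_s$ and $\tau_{s+t}$ are both permitted, then $c$ is constant on the precolored part of each orbit of the group of order four that they generate. This group then preserves $k^e$ extensions, all periodic, so $\delta(s)$ and $\delta(s+t)$ are both at least $k^e-1$. If one of the two reflections, say $\tau_s$, is not permitted, then $\delta(s)=k^{r(s)}-1$. In either case
\begin{equation}\label{eq:saving}
\delta(s)+\delta(s+t)\ge(k-1)\min\{2e,\,r(s),\,r(s+t)\}\ge(k-1)e^*.
\end{equation}
Summing over the cosets gives $\sum_s\delta(s)\ge(k-1)g_2^2$, and Lemma~\ref{lem:periodic} completes the proof.
\end{proof}

\section{The Arrangement of Blanks}\label{sec:blanks}

We now bound the numbers $r(s)$. Let $r_0$ be the corresponding function for an $n$-term arithmetic progression in $\R$. For each $i\ge0$, exactly $\max\{0,2n-1-4i\}$ values of $r_0$ exceed $i$. We say that $r$ is \emph{majorized} by $r_0$ if their sums agree and, for every $\ell$, the $\ell$ largest values of $r$ have sum at most that of the $\ell$ largest values of $r_0$.

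The next proof adapts the linear-algebraic approach to sumsets of Dias da Silva and Hamidoune~\cite{DH} and of Caldeira and Dias da Silva~\cite{CD}.

\begin{lemma}\label{lem:major}
If every prime divisor of $N$ is at least $2n-1$, then $r$ is majorized by $r_0$.
\end{lemma}

\begin{proof}
For a square matrix $T$ over an algebraically closed field, let $d_\ell(T)$ be the largest dimension of a $T$-invariant subspace generated by $\ell$ vectors. It equals the sum, over all eigenvalues, of the sizes of the $\ell$ largest Jordan blocks.

Let $J_a$ be the unipotent Jordan block of size $a$. For $a,b\le n$, in characteristic $0$ or $p\ge2n-1$, the Clebsch--Gordan rule says that $J_a\otimes J_b$ has blocks of sizes $a+b-1,a+b-3,\dots,|a-b|+1$, and that $\Sym^2J_a$ has blocks of sizes $2a-1,2a-5,\dots$. The rule holds in characteristic $p$ because a finite-dimensional rational $SL_2$-module with all weights at most $p-1$ is a direct sum of symmetric powers of the natural module~\cite[Part II]{J}.

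Identify $\Z_N$ with the complex $N$th roots of unity. For a multiset $M$ of $n$ such roots, let $T_M$ be the symmetric square of the companion matrix of $\prod_{\zeta\in M}(x-\zeta)$. Fix $p\mid N$ and a homomorphism from the algebraic integers onto $\overline{\mathbb F}_p$, denoted by a bar. Let $M'$ be obtained by replacing each root in $M$ by its component of order prime to $p$. We claim that
\[
d_\ell(T_M)\ge d_\ell(\overline{T}_M)=d_\ell(\overline{T}_{M'})=d_\ell(T_{M'}).
\]
For the inequality, lift $\ell$ generating vectors and note that reduction cannot increase the rank of a matrix. The first equality holds because roots of $p$-power order reduce to $1$. For the second, a companion matrix has one Jordan block for each eigenvalue, over any field. Its symmetric square is therefore a direct sum of matrices $\zeta^2\Sym^2J_a$ and $\zeta\zeta'J_a\otimes J_b$. Reduction is injective on roots of unity of order prime to $p$, so the rule above gives $T_{M'}$ and $\overline T_{M'}$ the same block sizes at corresponding eigenvalues.

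Start with $M=W$ and apply the claim for each prime divisor of $N$ in turn. At the end all the roots equal $1$. Since $T_W$ is diagonalizable with eigenvalue multiplicities $r(s)$, we obtain
\[
\sum_s\min\{\ell,r(s)\}=d_\ell(T_W)\ge d_\ell(\Sym^2J_n)=\sum_s\min\{\ell,r_0(s)\}
\]
for every $\ell$. The sums of $r$ and $r_0$ agree, so these inequalities are equivalent to majorization.
\end{proof}

For arbitrary $N$ we need a bound that holds for every set other than an $n$-gon. Define
\[
U(n,k)=\begin{cases}
(m+1)(k+1)k^m&\text{if }n=2m+1,\\
nk^m+\bigl(\lfloor m/2\rfloor(k-1)^2+1\bigr)k^{m-1}+k-1&\text{if }n=2m.
\end{cases}
\]

\begin{lemma}\label{lem:U}
If $W$ is not an $n$-gon, then $S(W)\le U(n,k)-n-1$.
\end{lemma}

\begin{proof}
Let $h$ be the number of translations that preserve $W$. Then $h$ is a proper divisor of $n$, it divides every $\nu(s)$, and either $0$ or $h$ reflections preserve $W$. We always have $r(s)\le m+1$. Let $a$ be the number of $s$ with $r(s)=m+1$.

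Suppose that $n$ is odd. Then $r(s)=m+1$ means that $(\nu(s),\varphi(s))$ is $(n,1)$ or $(n-1,2)$. If $h=1$, this gives $a\le1+g_2\le m+1$. If $h>1$, the second possibility is excluded and $a\le h\le m$. Since $\sum_sr(s)=(m+1)^2+(m+1)m$, convexity yields
\[
S(W)\le(m+1)(k^{m+1}-1)+(m+1)(k^m-1)=U(n,k)-n-1.
\]

Suppose that $n$ is even, so that $\sum_sr(s)=(n+1)m$. If $a=0$, then $S(W)\le(n+1)(k^m-1)$. This suffices because $m\ge2$ and $k\le(k-1)^2+1$.

Now let $a\ge1$. The $a$ reflections in question are those that preserve $W$ and fix two blanks. The set $Y$ of their $2a$ fixed points is invariant under the reflection about each of its points. Its consecutive gaps are therefore equal, and $Y$ is a $2a$-gon. The $a$ reflections generate a group of order $2a$ that acts freely outside $Y$. As $W\ne Y$, we get $n\ge4a$, that is, $a\le\lfloor m/2\rfloor$.

We claim that at most $n-2a$ values of $s$ have $r(s)=m$. For such a value, $(\nu(s),\varphi(s))$ is $(n,0)$, $(n-1,1)$ or $(n-2,2)$. If $(n,0)$ does not occur, the claim follows from $\sum_s\varphi(s)=n$. If it does occur, then $h\ge2$. This excludes $(n-1,1)$, and the number of values is at most $(h-a)+(g_2-a)\le n-2a$. Now
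\[
(n+1)m=a(m+1)+(n-2a)m+(a+1)(m-1)+1,
\]
so convexity gives
\begin{align*}
S(W)&\le a(k^{m+1}-1)+(n-2a)(k^m-1)+(a+1)(k^{m-1}-1)+(k-1)\\
&=nk^m+\bigl(a(k-1)^2+1\bigr)k^{m-1}+k-1-(n+1).\qedhere
\end{align*}
\end{proof}

Six blanks and two colors require a finer estimate.

\begin{lemma}\label{lem:six}
Let $n=6$ and $k=2$, suppose that $W$ is not a $6$-gon, and put $\omega=2^{g_3}+2^{g_5}$. Then $\omega\le5$, and $\omega\le3$ if $g_2\ge1$. Moreover $S(W)+\omega\le51$.
\end{lemma}

\begin{proof}
A $3$-gon and a $5$-gon together cover at least seven points. Two $3$-gons whose union contains a $2$-gon form a $6$-gon. This proves the bounds on $\omega$. The values $r(s)$ sum to $21$, and by the previous proof at most one of them equals $4$.

First suppose that $r(s)\le3$ for all $s$. Then $S(W)\le6\cdot7+3+1=46$, which suffices, unless seven values equal $3$. In that case $S(W)=49$ and $|W+W|=7$. If $W$ contained a $3$-gon or $5$-gon $Q$, then $W+Q$ would be a union of translates of $Q$ with six or seven elements. So $|Q|=3$ and $|W+Q|=6$. Then $W$, and hence $W+W$, would be a union of $3$-gons, which is impossible. Thus $\omega=2$.

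Now suppose that one value equals $4$. Then $g_2\ge1$, and it suffices to show that $S(W)\le48$. If $z$ values equal $3$, then $S(W)\le15+7z+\frac32(17-3z)$. So we may assume that $z\ge4$. If $W$ is invariant under a nonzero translation, then $h=2$ in the previous proof, since $g_3\le1$, and $z\le(h-1)+(g_2-1)=3$. Hence $h=1$, and every $s$ with $r(s)\ge3$ has $\varphi(s)\ge1$. There are only $6-g_2$ values with $\varphi(s)\ge1$, so $g_2=1$ and $z=4$. After a translation,
\[
W=\{0,\tfrac12,\pm x,\pm y\}\subset\R/\Z,\qquad\nu(2x)=5,\qquad\varphi(2x)=1.
\]
Since $g_2=1$, we have $4x\ne0$. So $\tau_{2x}$ maps $\{0,\frac12\}$ to a different $2$-gon, and it sends one of these two points out of $W$. It fixes $x$ and exchanges the remaining four blanks in pairs. It does not exchange $y$ and $-y$, as $2x\ne0$. After possibly replacing $y$ by $-y$, it exchanges $-x$ with $y$, and $-y$ with $0$ or $\frac12$. Hence $y=3x$ and $10x=0$.

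Thus $W$ consists of the $5$-gon $Q=\{\pm x,\pm3x,5x\}$ and the point $w=5x+\frac12$. The five values with $r(s)\ge3$ form $Q+Q$. The five elements of $w+Q$ are further sums, so each of them has $r(s)=1$. Therefore $S(W)=15+28+5=48$.
\end{proof}

Outside a few small cases, $U(n,k)$ leaves room for all the periodic extensions. By Lemma~\ref{lem:periodic}, their number is at most $\Pi(n,k)=\sum_{p\le n}k^{\lfloor n/p\rfloor}$.

\begin{lemma}\label{lem:numbers}
If $k=2$ and $n\ge10$, or if $k\ge3$ and $n\ge5$, then $U(n,k)+\Pi(n,k)\le B(n,k)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:B} we have $B(5,k)=5k^3-4k$ and $B(6,k)=3k^4+4k^3-8k^2+2k$. So $B-U-\Pi$ equals $2k(k-3)(k+1)$ for $n=5$ and $k^2(2k^2-k-11)+1$ for $n=6$. Both are nonnegative for $k\ge3$. For $(n,k)=(10,2)$ it equals $424-369-46=9$.

Let $n\ge7$. Counting the aperiodic colorings of $C_n$ preserved by a reflection, and for even $n$ also those preserved by the translation of order $2$, we get
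\[
B(n,k)\ge n\rho(n)-n\sum_{p\mid n}\rho(n/p)+\begin{cases}0&\text{if $n$ is odd,}\\k^m&\text{if $n$ is even.}\end{cases}
\]
Since $1/k+(k-1)/k^m\le3/4$, it follows that $B-U-\Pi\ge k^m(\theta-E)$, where
\[
E=k^{-m}\Bigl(\sum_{3\le p\le n}k^{\lfloor n/p\rfloor}+n\sum_{p\mid n}\rho(n/p)\Bigr),
\qquad
\theta=\begin{cases}m(k-1)-2&\text{if $n$ is odd,}\\[2pt]\frac m2\bigl(k-\frac1k\bigr)-\frac34&\text{if $n$ is even.}\end{cases}
\]
For fixed $n$, the quantity $\theta$ increases with $k$ and $E$ does not increase. So it suffices to check $E\le\theta$ for $k=3$ and $7\le n\le10$, and for $k=2$ and $n\ge11$.

In the first range $\theta\ge4$, and the values of $E$ are $\frac{36}{27},\frac{159}{81},\frac{114}{81},\frac{369}{243}$. Now let $k=2$. For $n=11$ we have $E=\frac{38}{32}$ and $\theta=3$, and for $n=12$ we have $E=\theta=\frac{15}4$.

For $n\ge13$, the first sum in $E$ has at most $m$ terms, each at most $2^{m-2}$. Also $\sum_{p\mid n}\rho(n/p)\le2^m/6$. Indeed, for $n=13,\dots,19$ this sum is $2,19,12,24,2,44,2$. For $m\ge10$ it is at most $\frac32\sum_{d\le m}2^{d/2}<\frac{21}4\,2^{m/2}\le2^m/6$. As $m\ge6$, we conclude that
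\[
E\le\frac m4+\frac{2m+1}6\le\frac{3(m-1)}4\le\theta.\qedhere
\]
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
The second inequality is part of Proposition~\ref{prop:constant}. For the first, Lemma~\ref{lem:support} lets us assume that $c$ has finite support. As in Proposition~\ref{prop:constant}, every symmetric extension is then preserved by a reflection. Let $D$ be the finite set of points, blank or not, that are nonzero in every extension. If $D$ is empty, then the zero coloring is an extension preserved by all reflections, and $b(c)\le1+S(W)$.

Otherwise let $d=\min D$ and $d'=\max D$. Let $W^-$ be the set of blanks less than $d$, and $W^+$ the set of blanks greater than $d'$. Let $P$ again be the set of $s$ for which $\tau_s$ is permitted. For $s\in P$, both $s-d$ and $s-d'$ lie in the support of an extension, and hence in $D\cup W$. So $s<d+d'$ implies $s-d'\in W^-$, and $s>d+d'$ implies $s-d\in W^+$. Therefore
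\[
P\subseteq(W^-+d')\cup\{d+d'\}\cup(W^++d).
\]
The sums $\min W+v$ with $v\in W^-$ lie below every element of the right side, and the sums $\max W+v$ with $v\in W^+$ lie above. So at least $|W^-|+|W^+|\ge|P|-1$ elements of $W+W$ lie outside $P$. Each contributes at least $1$ to $S(W)$, and hence
\[
b(c)\le|P|+\sum_{s\in P}\bigl(k^{r(s)}-1\bigr)\le1+S(W).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Lemma~\ref{lem:periodic} gives $\per(c)\le1$. If $c$ has Type I, then~\eqref{eq:types}, Lemma~\ref{lem:major} and convexity give $b(c)\le1+S(W)\le A(n,k)$. If $c$ is constant, then the constant extension is the only periodic one, so $b(c)=1+S(W)$. For consecutive blanks this equals $A(n,k)$, since $N\ge2n-1$.

Let $c$ have Type II. Suppose that an extension $f$ is invariant under a translation of prime order $q$, and let $s\in P$. The set $\{x:f(x)\ne f(s-x)\}$ lies in $W\cup(s-W)$. It is a union of $q$-gons, which $\tau_s$ exchanges in pairs. As $2q>2n$, it is empty, so $c$ has Type I. This contradiction shows that $\per(c)=0$ and $b(c)\le\sum_{s\in P}k^{r(s)}$.

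By Lemmas~\ref{lem:II}(b) and~\ref{lem:major}, this sum is at most the sum of $k^{r_0(s)}$ over the $n+1$ largest values of $r_0$. The latter equals $A(n,k)+n-R$, where $R$ is the sum of $k^{r_0(s)}-1$ over the other $n-2$ positive values. If $k\ge3$, then $R\ge2(n-2)\ge n$. If $k=2$ and $n\ge7$, then $R\ge4+3(n-6)\ge n$, because only four values of $r_0$ equal $1$. For $k=2$ and $n=4,6$, Lemma~\ref{lem:II}(d) with $g_2=0$ gives the bounds $14=A(4,2)$ and $36<A(6,2)$.

It remains to treat $k=2$ and $n=5$, where $A(5,2)=24$ and $\varphi\le1$. If no $s\in P$ has $\nu(s)=5$, then $b(c)\le6\cdot4$. Otherwise we may translate so that $0\in P$ and $W=\{0,\pm x,\pm y\}$. By Lemma~\ref{lem:II}(d), every other $s\in P$ has $\nu(s)\le3$, so $r(s)\le1$ unless $s\in\{\pm2x,\pm2y\}$. Now $r(\pm2x)=2$ forces $y\in\{\pm2x,\pm3x\}$, and $r(\pm2y)=2$ forces $x\in\{\pm2y,\pm3y\}$. Together these would give $x=ex$ for some $e\in\{\pm4,\pm6,\pm9\}$. This is impossible, since $N$ has no prime divisor below $9$. Hence $b(c)\le8+2\cdot4+3\cdot2=22$.
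\end{proof}

For Theorem~\ref{thm:circle} we first deal with the case in which the blanks form a polygon.

\begin{lemma}\label{lem:polygon}
Let $k\ge3$ and $n\ge3$, or let $k=2$ and $n\ge6$. If $W\subseteq\Z_N$ is an $n$-gon, then $b(c)\le B(n,k)$ for every $k$-precoloring $c$.
\end{lemma}

\begin{proof}
Let $K$ be the subgroup of order $n$, and let $\Delta$ be the stabilizer of $W$ in $\Gamma$. It acts faithfully on $W$ as the automorphism group of $C_n$. An element outside $\Delta$ maps $W$ to a different coset of $K$. If $c$ is $K$-invariant, then any extension preserved by such an element is constant on $W$. So every symmetric extension restricts to a non-distinguishing coloring of $C_n$, and we are done.

Otherwise the subgroup of $\Delta$ preserving $c$ meets $K$ in a proper subgroup, so it omits at least $n/2$ reflections of $\Delta$. Each of these preserves at least four aperiodic colorings of $W$. To see this, give a proper invariant arc one color and its complement another. For $k\ge3$ use one arc of length $1$ or $2$, and for $k=2$ use also the concentric arc that is longer by two. None of these colorings has a second nonidentity symmetry in $\Delta$. Hence at most $B(n,k)-2n$ extensions are preserved by a nonidentity element of $\Delta$.

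Consider the other symmetric extensions. A periodic one is preserved by a translation of prime order $p\nmid n$, and then $g_p=0$. There is at most one such extension for each $p<n$. By Lemma~\ref{lem:periodic} there is at most one for all $p>n$ together. This gives at most $n-1$ extensions. An aperiodic one is the only extension preserved by some $\tau_s$ with $r(s)=0$. There are none of these in Type I, and at most $n+1$ in Type II by Lemma~\ref{lem:II}(b). In all there are at most $2n$ other symmetric extensions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
If $W$ is an $n$-gon and $c$ is constant, then each automorphism of $C_n$ extends to an element of $\Gamma$ that preserves $c$, so $b(c)\ge B(n,k)$. It remains to prove the upper bound.

By Lemma~\ref{lem:finite} we may take $X=\Z_N$. There is nothing to prove for $k=2$ and $n\le5$, where $B(n,2)=2^n$. By Lemma~\ref{lem:polygon} we may assume that $W$ is not an $n$-gon. In both types, \eqref{eq:types} and Lemmas~\ref{lem:II}(b) and~\ref{lem:U} give
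\[
b(c)\le S(W)+n+1+\per(c)\le U(n,k)+\per(c).
\]
Lemma~\ref{lem:numbers} now leaves four cases.

\smallskip\noindent\emph{Case 1: $k=2$ and $n\in\{7,8,9\}$.} Here $g_2\le4$, so $2^{g_2}-g_2^2\le1$. In Type I we apply Lemmas~\ref{lem:I} and~\ref{lem:U}. In Type II we apply Lemma~\ref{lem:II}(d) and $\per(c)\le\Pi(n,2)$. The resulting bounds on $b(c)$ are
\[
\begin{array}{c|c|c|c}
n&\text{Type I}&\text{Type II}&B(n,2)\\\hline
7&88+1+8&80+16&100\\
8&144+1+8&120+24&160\\
9&230+1+12&192+28&260
\end{array}
\]

\smallskip\noindent\emph{Case 2: $k=2$ and $n=6$.} Here $B(6,2)=52$. Let $\omega$ be as in Lemma~\ref{lem:six}. In Type I, Lemmas~\ref{lem:I} and~\ref{lem:six} give $b(c)\le S(W)+1+\omega\le52$. In Type II, Lemmas~\ref{lem:periodic} and~\ref{lem:II}(d) give $b(c)\le36+4g_2+2^{g_2}+\omega$, which is at most $51$ for $g_2\le2$. If $g_2=3$, then $2$ is not permitted by Lemma~\ref{lem:II}(c), and $b(c)\le48+\omega\le51$.

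\smallskip\noindent\emph{Case 3: $k\ge3$ and $n=4$.} Here $B(4,k)=2k^3+k^2-2k$ and $U(4,k)=k^3+2k^2+3k-1$. In Type I, Lemmas~\ref{lem:I} and~\ref{lem:U} give
\[
b(c)\le U(4,k)-5+(k-2)^2+k=k^3+3k^2-2\le B(4,k).
\]
In Type II, Lemmas~\ref{lem:periodic} and~\ref{lem:II}(c) give $\per(c)\le k+1$. Hence $b(c)\le k^3+2k^2+4k=B(4,k)-k(k-3)(k+2)$.

\smallskip\noindent\emph{Case 4: $k\ge3$ and $n=3$.} Here $B(3,k)=3k^2-2k$ and $g_3=0$. We have $r(s)=2$ exactly when $\tau_s$ preserves $W$ or fixes two blanks. Each of these happens for at most one $s$, and both happen only if $W$ consists of three vertices of a $4$-gon.

Suppose that at most one $s\in P$ has $r(s)=2$ and that $c$ has Type II. Lemmas~\ref{lem:periodic} and~\ref{lem:II}(c) give $\per(c)\le2$, so $b(c)\le k^2+3k+2\le B(3,k)$. This covers all of Type II. Indeed, if $W$ lies in a $4$-gon whose fourth vertex has color $i$, then every permitted $\tau_s$ with $s\in W+W$ preserves $f_i$, and Lemma~\ref{lem:II}(a) allows at most one such $s$.

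Finally let $c$ have Type I. If $W$ does not lie in a $4$-gon, then $S(W)\le(k^2-1)+4(k-1)$, and Lemma~\ref{lem:I} gives $b(c)\le k^2+4k-3\le B(3,k)$. If it does, then $S(W)=2k^2+2k-4$. When $2$ is not permitted we have $\per(c)\le1$. When it is permitted we have $\per(c)\le k+1$. In that case let $Q$ be the $2$-gon in $W$. Both elements $s$ of $Q+Q$ have $r(s)=2$, so~\eqref{eq:saving} gives $\sum_s\delta(s)\ge2(k-1)$. Either way,
\[
b(c)\le S(W)+1=B(3,k)-(k-1)(k-3)\le B(3,k).\qedhere
\]
\end{proof}

\section{Future Work}\label{sec:future}

Theorem~\ref{thm:circle} is sharp for $C_N$ when $n$ divides $N$, and Theorem~\ref{thm:cycle} gives the exact answer when all prime divisors of $N$ are large. We have not determined it for the remaining pairs, where it should depend on the divisors of $N$ that are smaller than $2n-1$.

\begin{problem}
Determine the minimum number of distinguishing extensions of a $k$-precoloring of $C_N$ with $n$ blanks, for all $N$ and $n$.
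\end{problem}

Our proof for the circle uses the extensions $f_i$, which need not exist when the blanks have different lists.

\begin{problem}
Does Theorem~\ref{thm:circle} hold for list precolorings?
\end{problem}

\end{document}
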